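\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Unif}{\operatorname{Unif}}

\title{The Exact Error of the Residual Bootstrap after Lasso+mLS and Lasso+Ridge
in Sparse High-dimensional Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the residual bootstrap estimates the joint law of the
post-Lasso estimators Lasso+mLS and Lasso+Ridge. Consistency in the Mallows metric was
known when the model size $s$ satisfies $s^2/n\to0$, and this condition has been regarded as
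unimprovable. First, we show that the correct condition is $s^3/n^2\to0$. It is necessary and
sufficient for Gaussian errors with arbitrary leverages. It is also necessary and sufficient
for sub-Gaussian errors whose density is bounded below on some interval, when the leverages
are polynomially small. In the latter setting we find the distance exactly to first order: it
is the distance produced by the error in the residual variance alone. Second, in the same
setting, reweighting the residuals to match finitely many estimated moments gives consistency
for $s=O(n^{1-\delta})$ with any $\delta>0$, at the optimal rate $\sqrt{s/n}$. For Gaussian
errors, studentizing the residuals suffices whenever $s\log\log n=o(n)$. Third, examples show
that neither the density condition nor the leverage condition can be deleted in general. The
Irrepresentable condition is not needed, and the results cover any selection rule whose
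probability of failure is polynomially small.
\end{abstract}

\section{Introduction}

We work with the linear model
\begin{equation}\label{eq:model}
Y=X\beta^0+\epsilon .
\end{equation}
The $n\times p$ design $X$ is deterministic and $\beta^0\in\R^p$ is sparse. The errors
$\epsilon_1,\dots,\epsilon_n$ are i.i.d.\ from a fixed law $F$ with mean $0$ and variance
$\sigma^2>0$. The design, the coefficients and $p$ may change with $n$, and $p$ may be much
larger than $n$. The Lasso \cite{Tib} is
\begin{equation}\label{eq:lasso}
\hat\beta\in\arg\min_\beta\big\{\|Y-X\beta\|^2+\lambda_n\|\beta\|_1\big\}.
\end{equation}
To remove its shrinkage one commonly refits the selected predictors \cite{BC}. Liu and Yu
\cite{LY} refit by modified Least Squares (mLS) or by Ridge, and they use the residual
bootstrap for inference on the resulting estimator $\tilde\beta$. Let $G_n$ be the law of
$\sqrt n(\tilde\beta-\beta^0)$, let $G_n^*$ be its bootstrap estimate, and let $d$ be the
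Mallows metric. Their main result \cite[Theorem 4 and Corollary 3]{LY} is that
$d(G_n,G_n^*)\to_p0$. It assumes Gaussian errors, the Irrepresentable condition \cite{ZY}, a
lower bound on the nonzero coefficients, a bound on the rows of the design, and $s^2/n\to0$,
where $s$ is the size of the model.

The last condition goes back to the work of Bickel and Freedman \cite{BF} on least squares
without selection, which extended \cite{Fr}. Both \cite{LY} and the later paper \cite{LXL}
cite that work as evidence that the condition is essentially unavoidable. As far as we know it
has remained the best condition for the whole coefficient vector; see \cite{LM} for a recent
account. Larger dimensions have been reached for single contrasts \cite{BF,Lo,EP}, and
higher-order accuracy is known for linear combinations of the adaptive Lasso \cite{CL}. For
the whole vector in generalized linear models, Choudhury and Das \cite{CD} prove bootstrap
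validity over Euclidean balls in dimension $o(n^{1/2})$, and after the Lasso for fewer than
$n^{1/3}$ active coefficients.

The present paper identifies the true range of validity and then enlarges it by changing the
resampling weights. Our {\bf main results} are the following.
\begin{enumerate}
\item Suppose that the error density is bounded below on an interval and that the leverages
are $O(n^{-\delta})$ for some $\delta>0$. Theorem~\ref{th:exact} shows that
\[
d(G_n,G_n^*)=\{1+o_p(1)\}\,(\tr C_{11}^{-1})^{1/2}\,|\hat\sigma-\sigma|,
\]
where $C_{11}$ is the Gram matrix of the model and $\hat\sigma^2$ is the variance of the
residuals. Hence $d^2(G_n,G_n^*)$ has exact order $s^3/n^2+s/n$, and the bootstrap is
consistent if and only if $s=o(n^{2/3})$.
\item Under the same assumptions a calibrated residual bootstrap is always consistent, with
error of order $\sqrt{s/n}$ (Theorem~\ref{th:calib}). No estimator of $G_n$ has a better rate
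(Proposition~\ref{pr:lower}). For bounded predictors this covers $s=O(n^{c})$ for every $c<1$.
\item For Gaussian errors no leverage condition is needed. The threshold is again $n^{2/3}$,
and resampling studentized residuals is consistent whenever $s\log\log n=o(n)$
(Theorem~\ref{th:gauss}). For other errors, deleting either of the two conditions in item 1
can bring the threshold back to $n^{1/2}$ (Theorem~\ref{th:general}).
\item These conclusions hold for the Lasso under a margin condition that is weaker than the
selection assumptions of \cite{LY} and allows the Irrepresentable condition to fail. They hold
for the thresholded Lasso under a restricted eigenvalue condition.
\end{enumerate}

The classical proof couples every bootstrap error with a true error. Each residual differs
from the corresponding error by about $\sqrt{s/n}$, and summing over $s$ coordinates gives the
condition $s^2/n\to0$. We show instead that a projection with small leverages is sensitive
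only to finitely many moments of the resampling law, and that the effect of the $j$th moment
is damped by a power of the leverage that increases with $j$ (Proposition~\ref{pr:compare}).
This requires some smoothness, which the discrete law of the residuals lacks. The second
ingredient (Lemma~\ref{le:unif}) finds inside the residuals a component that is within
$O_p(n^{-1/2})$ of a uniform law, although the residuals are dependent.

Several of our tools have a history. That the law of the residuals has a bias of order $s/n$
was shown, under smoothness assumptions, by Portnoy \cite{Po} and Mammen \cite{Ma}. Splitting
off a smooth component and integrating by parts is the method of \cite{BaC,BaCP} for limit
theorems in total variation. Moment matching has been applied to bootstrap approximations of
sums of random vectors, in other metrics, in \cite{Zh,CMU}. Estimating cumulants from
residuals goes back to \cite{An}, calibrated weights to \cite{DS,HP}, and studentized
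residuals are standard \cite{DH,EP}. The observation that the Lasso can settle on the support
of its noiseless version is from \cite{ZWS}.

\medskip\noindent{\bf Notation.} We write $\|\cdot\|$ for the Euclidean or operator norm,
$\I$ for an indicator, $\mathbf 1$ for the vector of ones, and $X_j$ for the $j$th column of
$X$. The $j$th moment of a law $H$ on $\R$ is $m_j(H)$. The Mallows metric is
$d(\mu,\nu)=\inf(E\|Z-Z'\|^2)^{1/2}$, the infimum being over couplings of $Z\sim\mu$ and
$Z'\sim\nu$. Inequalities between measures hold setwise. We write $A_n\asymp_pB_n$ if
$A_n/B_n$ and $B_n/A_n$ are both $O_p(1)$. The standard normal density and distribution
function are $\phi$ and $\Phi$, and $\bar\Phi=1-\Phi$. Constants $C$ and $c$ do not depend on
$n$ and may change from line to line.

\medskip
Section 2 treats a general selection rule. Sections 3 and 4 specialize to the Lasso and the
thresholded Lasso, and Section 5 concludes. The proofs are in the Appendix.

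\section{Residual Bootstrap for Modified Least Squares and Ridge after Model Selection}

\subsection{Definitions and Assumptions}

A selection rule maps the data to a set $\hat S\subset\{1,\dots,p\}$. The estimator
$\tilde\beta$ vanishes outside $\hat S$, and on $\hat S$ it is one of the following two
estimators from \cite{LY}. Select+mLS is the least squares fit on $X_{\hat S}$ in which only
the singular values of $X_{\hat S}/\sqrt n$ that are at least $\tau_n$ are inverted.
Select+Ridge is $(X_{\hat S}^TX_{\hat S}+\mu_nI)^{-1}X_{\hat S}^TY$. All results below apply
to both.

Given a data-dependent law $\hat F$ with mean $0$ and variance $\hat\sigma^2$, draw
$\epsilon_1^*,\dots,\epsilon_n^*$ i.i.d.\ from $\hat F$ and put
$Y^*=X\tilde\beta+\epsilon^*$. Repeating both stages on $(X,Y^*)$ gives $\hat S^*$ and
$\tilde\beta^*$. Write $P^*$ for probability given the data. Then $G_n$ is the law of
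$T_n=\sqrt n(\tilde\beta-\beta^0)$, and $G_n^*$ is the law under $P^*$ of
$T_n^*=\sqrt n(\tilde\beta^*-\tilde\beta)$. In the \emph{ordinary} residual bootstrap,
$\hat F$ is the empirical law of the centered entries of $Y-X\tilde\beta$. Two other choices
are introduced in Sections 2.3 and 2.4.

Throughout, $S$ is a nonrandom set containing the support of $\beta^0$, and
$1\le s=|S|\le n-2$. It is the model on which the selection rule settles, and it need not
equal the support. Put
\[
C_{11}=\tfrac1nX_S^TX_S,\qquad C_{21}=\tfrac1nX_{S^c}^TX_S,\qquad
D_n=(\tr C_{11}^{-1})^{1/2},\qquad U=\tfrac1{\sqrt n}X_SC_{11}^{-1/2}.
\]
The matrix $U$ has orthonormal columns. Its rows are $u_1^T,\dots,u_n^T$, the leverages are
$h_i=\|u_i\|^2$, and $h=\max_ih_i$. Note that $\sum_ih_i=s$, so $h\ge s/n$.

\medskip
{\em Assumption (a): $F$ has finite moments of all orders.}

{\em Assumption (b): $\mathbf 1^TX_j=0$ and $\|X_j\|^2=n$ for every $j$.}

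{\em Assumption (c): the eigenvalues of $C_{11}$ are at least a constant $\Lambda>0$.}

{\em Assumption (d): $\|X\beta^0\|=O(n)$, $\tau_n\propto1/n$ and $\mu_n\propto1/n$.}

{\em Assumption (e): $P(\hat S\ne S)=O(n^{-12})$ and $P^*(\hat S^*\ne S)=O_p(n^{-12})$.}

{\em Assumption (f): $F(dx)\ge c_0\,dx$ on some nondegenerate interval, where $c_0>0$.}

{\em Assumption (g): $h=O(n^{-\delta})$ for some $\delta\in(0,1]$.}

\medskip
Assumptions (b)--(d) are taken from \cite{LY}. By (b) and (c),
$s\le D_n^2\le s/\Lambda$. Assumptions (a) and (f) replace normality; (f) holds whenever $F$
has a density that is continuous and positive at one point. Assumption (e) replaces
exponential decay and is verified in Sections 3 and 4. Finally,
$h_i\le\sum_{j\in S}x_{ij}^2/(n\Lambda)$. So the condition
$\max_i\sum_{j\in S}x_{ij}^2=o(\sqrt n)$ of \cite{LY} implies (g) with $\delta=1/2$. If the
entries of $X_S$ are bounded, then (g) says only that $s=O(n^{1-\delta})$.

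\subsection{The Error of the Ordinary Residual Bootstrap}

Let $v_F=\Var(\epsilon_1^2)$, which is positive under (f).

\begin{theorem}\label{th:exact}
Under (a)--(g), the ordinary residual bootstrap satisfies
\begin{equation}\label{eq:exact}
d(G_n,G_n^*)=\{1+o_p(1)\}\,D_n\,|\hat\sigma-\sigma|,\qquad
\sqrt n\Big(\hat\sigma^2-\sigma^2+\frac{\sigma^2s}{n}\Big)\to_dN(0,v_F).
\end{equation}
Consequently
\[
d^2(G_n,G_n^*)\asymp_p\frac{s^3}{n^2}+\frac sn,
\]
and $d(G_n,G_n^*)\to_p0$ if and only if $s^3/n^2\to0$.
\end{theorem}

\noindent{\bf Remark 2.1.} The threshold is visible in coverage probabilities. Suppose in
addition that $F$ is Gaussian, $C_{11}=I$ and $s/n^{2/3}\to c>0$. Then
$\|T_n\|/\sigma-\sqrt s\to_dN(0,1/2)$. By \eqref{eq:dilate} in the proof, the bootstrap law of
$\|T_n^*\|/\sigma-\sqrt s$ converges in probability to $N(-c^{3/2}/2,1/2)$. The bootstrap
confidence ball of nominal level $1-\alpha$ therefore has limiting coverage
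$\Phi\{\Phi^{-1}(1-\alpha)-c^{3/2}/\sqrt2\}$.

\subsection{A Calibrated Residual Bootstrap}

The failure beyond $n^{2/3}$ comes from the bias of the residual variance. Once that bias is
removed, the biases of the higher moments take over. We remove the first $k$ of them by
reweighting the residuals.

Let $\hat Q=(\hat q_{il})$ be the projection onto the orthogonal complement of $\mathbf 1$ and
the columns of $X_{\hat S}$. Put $\hat e=\hat QY$ and $\bar m_j=n^{-1}\sum_i\hat e_i^{\,j}$.
Let $\Pi_j$ be the set of partitions of $\{1,\dots,j\}$ with no singleton block, and for
$\pi\in\Pi_j$ let
\begin{equation}\label{eq:cpi}
c_\pi=\frac1n\sum_{i=1}^n\prod_{B\in\pi}\sum_{l=1}^n\hat q_{il}^{\,|B|}.
\end{equation}
Fix $k\ge2$. Define cumulant estimates $\hat\kappa_2,\dots,\hat\kappa_k$ recursively, and then
moment estimates, by
\begin{equation}\label{eq:cum}
\sum_{\pi\in\Pi_j}c_\pi\prod_{B\in\pi}\hat\kappa_{|B|}=\bar m_j,\qquad
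\hat m_j=\sum_{\pi\in\Pi_j}\prod_{B\in\pi}\hat\kappa_{|B|},\qquad j=2,\dots,k.
\end{equation}
Put $\hat m_0=1$ and $\hat m_1=0$. For example, $\hat m_2=\|\hat e\|^2/\tr\hat Q$. Let
$\gamma$ be the polynomial of degree at most $k$ that solves the linear system
\begin{equation}\label{eq:weights}
\sum_{i=1}^nw_i\hat e_i^{\,j}=\hat m_j\quad(j=0,\dots,k),\qquad
w_i=\frac{1+\gamma(\hat e_i)}{n}.
\end{equation}
The \emph{calibrated} residual bootstrap of order $k$ draws $\hat e_i$ with probability $w_i$.
If \eqref{eq:cum} or \eqref{eq:weights} has no unique solution, or if some $w_i$ falls outside
$[1/(2n),2/n]$, it uses equal weights.

\begin{theorem}\label{th:calib}
Under (a)--(g), the calibrated residual bootstrap of order $k\ge2$ satisfies
\begin{equation}\label{eq:calib}
d(G_n,G_n^*)=D_n|\hat\sigma-\sigma|
+O_p\Big(\sqrt s\,\Big\{n^{-1/2-\delta/4}+h^{(k-1)/2}\,\frac sn\Big\}\Big),
\end{equation}
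and $\sqrt n(\hat\sigma^2-\sigma^2)\to_dN(0,v_F)$. If $k\ge1/\delta$, then
\[
\frac{\sqrt n}{D_n}\,d(G_n,G_n^*)\to_d\Big|N\Big(0,\frac{v_F}{4\sigma^2}\Big)\Big| .
\]
In that case $d(G_n,G_n^*)\asymp_p\sqrt{s/n}\to0$, with no further restriction on $s$.
\end{theorem}

\noindent{\bf Remark 2.2.} For bounded predictors $h=O(s/n)$, so order $k$ gives consistency
when $s=o(n^{(k+1)/(k+2)})$. The exponents $2/3,\ 3/4,\ 4/5,\dots$ correspond to the ordinary
bootstrap and to the orders $2,3,\dots$

\medskip
For a law $H$ on $\R$ and $\xi_1,\dots,\xi_n$ i.i.d.\ from $H$, let $\Omega(H)$ be the law of
the vector in $\R^p$ that equals $C_{11}^{-1/2}U^T\xi$ on $S$ and $0$ elsewhere. Thus
$\Omega(F)$ is the law of the rescaled error of least squares on $S$. It is within $O(1/n)$ of
$G_n$ by Lemma~\ref{le:reduce}. The next result shows that the rate $\sqrt{s/n}$ is the best
possible, even if $S$ and $\beta^0$ are known and the errors are known to be Gaussian.

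\begin{proposition}\label{pr:lower}
Assume (b) and (c), and let $\hat G$ be any estimator. For at least one of the error laws
$H=N(0,\sigma^2)$ and $H=N(0,\sigma^2\{1+1/(2\sqrt n)\}^2)$,
\[
P_H\Big\{d(\hat G,\Omega(H))\ge\frac\sigma4\sqrt{s/n}\Big\}\ge\frac14 .
\]
\end{proposition}

\subsection{Arbitrary Leverages and Arbitrary Errors}

For Gaussian errors assumption (g) can be removed, and a simpler correction is available. The
\emph{studentized} residual bootstrap takes $\hat F$ to be the centered empirical law of
$\hat e_i/\sqrt{\hat q_{ii}}$ over the indices with $\hat q_{ii}\ge1/2$. If there are fewer
than $n/2$ such indices, it uses the empirical law of $\hat e$.

\begin{theorem}\label{th:gauss}
Suppose that $F$ is Gaussian and that (b)--(e) hold.
\begin{enumerate}
\item[(1)] The ordinary residual bootstrap satisfies
$d^2(G_n,G_n^*)=O_p(s^3/n^2+s\log\log n/n)$. It is consistent if and only if $s^3/n^2\to0$.
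\item[(2)] If $s+1\le n/4$, the studentized residual bootstrap satisfies
$d^2(G_n,G_n^*)=O_p(s\log\log n/n)$.
\end{enumerate}
\end{theorem}

Our last theorem says what remains without (f) or (g). Its first assertion is the classical
argument of \cite{BF}.

\begin{theorem}\label{th:general}
Under (a)--(e), the condition $s^2/n\to0$ is sufficient for consistency of the ordinary
residual bootstrap, and $s^3/n^2\to0$ is necessary. Now let $s\to\infty$ and $s=o(n)$. In each
of the following cases there is a design with $C_{11}=I$ for which (b)--(e) imply
$d^2(G_n,G_n^*)\ge cs^2/n$ with probability tending to one:
\begin{enumerate}
\item[(1)] $F$ is uniform on $\{-1,1\}$, $n/s$ is an even integer, and $h=s/n$;
\item[(2)] $F$ is uniform on $[-1,1]$ and $h=1/4$.
\end{enumerate}
\end{theorem}

So failure at $s\asymp\sqrt n$ does occur. It requires non-Gaussian errors together with a
violation of (f) or (g).

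\section{Residual Bootstrap after Lasso+mLS and Lasso+Ridge}

Now let $\hat S$ be the support of the Lasso \eqref{eq:lasso}. Below, $K_0$ is a sufficiently
large constant that depends only on $F$ and $\Lambda$.

\medskip
{\em Assumption (h): $F$ is sub-Gaussian.}

{\em Assumption (i): there are $z\in\{-1,1\}^S$ and $\eta=\eta_n\in(0,1]$ such that
\begin{gather*}
\|C_{21}C_{11}^{-1}z\|_\infty\le1-\eta,\qquad \lambda_n\ge K_0\eta^{-1}\sqrt{n\log(np)},\\
\min_{j\in S}z_j\Big\{\beta^0_j-\frac{\lambda_n}{2n}(C_{11}^{-1}z)_j\Big\}
\ge K_0\sqrt{\frac{\log n}{n}} .
\end{gather*}}

Assumption (i) says that the Lasso applied to the noiseless response $X\beta^0$ has support
$S$ and signs $z$, with a margin in its optimality conditions; compare \cite{ZWS}. If $S$ is
the support of $\beta^0$ and $z$ is its sign vector, the first inequality is the
Irrepresentable condition.

\begin{lemma}\label{le:lasso}
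Under (b)--(d), (h) and (i), assumption (e) holds for the Lasso, with the ordinary, the
calibrated or the studentized residual bootstrap.
\end{lemma}

\begin{corollary}\label{co:lasso}
Under (b)--(d) and (f)--(i), the conclusions of Theorems~\ref{th:exact} and \ref{th:calib}
hold for Lasso+mLS and Lasso+Ridge. If $F$ is Gaussian, the conclusions of
Theorem~\ref{th:gauss} hold under (b)--(d) and (i).
\end{corollary}

The next statement is the main result of \cite{LY} with two of its hypotheses deleted, namely
$s^2/n\to0$ and the bound on the rows of $X_S$.

\begin{corollary}\label{co:LY}
Let $F$ be Gaussian and let $S$ be the support of $\beta^0$. Assume (b)--(d) and the
Irrepresentable condition with a fixed $\eta>0$. Suppose that
\[
s=O(n^{c_1}),\quad p=O(e^{n^{c_2}}),\quad \min_{j\in S}|\beta_j^0|\ge cn^{(c_3-1)/2},\quad
\lambda_n\propto n^{(1+c_4)/2},
\]
where $c_1\ge0$, $0<c_2<c_4<c_3-c_1$ and $c_3\le1$. Then the ordinary residual bootstrap after
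Lasso+mLS or Lasso+Ridge is consistent if and only if $s=o(n^{2/3})$. The studentized residual
bootstrap is always consistent.
\end{corollary}

\begin{proof}
Take $z$ to be the sign vector of $\beta^0_S$. Since $c_4>c_2$, we have
$\lambda_n/\sqrt{n\log(np)}\to\infty$. Both
$\lambda_n\|C_{11}^{-1}z\|_\infty/n\le\lambda_n\sqrt s/(n\Lambda)$ and $\sqrt{\log n/n}$ are
$o(n^{(c_3-1)/2})$. Hence (i) holds for large $n$. Also $c_1<1$, so Theorem~\ref{th:gauss}
gives both claims.
\end{proof}

\noindent{\bf Remark 3.1.} Assumption (i) can hold when the Irrepresentable condition fails.
Consider the example of \cite{ZY}, in which $X_1$ and $X_2$ are orthogonal and each has
correlation $2/3$ with $X_3$. Let $\beta^0=(1,1,0)^T$. The Irrepresentable condition fails
because $4/3>1$. For $S=\{1,2,3\}$ and $z=(1,1,1)^T$ we have $C_{11}^{-1}z=(3,3,-3)^T$, so (i)
holds when $K_0\sqrt{n\log(np)}\le\lambda_n=o(n)$. The same is true for any number of
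orthogonal copies of this block.

\smallskip
\noindent{\bf Remark 3.2.} In the examples of Theorem~\ref{th:general}, take $p=s$,
$\beta^0=\mathbf 1$ and $\lambda_n=n^{3/4}$. Then Lemma~\ref{le:lasso} applies, so the
failures occur for Lasso+mLS and Lasso+Ridge themselves.

\section{Residual Bootstrap after the Thresholded Lasso}

Thresholding \cite{MY} removes the need for any condition on $C_{21}C_{11}^{-1}$. Let $S$ be
the support of $\beta^0$, and select $\hat S=\{j:|\hat\beta_j|>\vartheta_n\}$.

\medskip
{\em Assumption (j): there is a constant $\phi_0>0$ such that $\|Xv\|^2\ge n\phi_0^2\|v\|^2$
whenever $\|v_{S^c}\|_1\le3\|v_S\|_1$. Moreover
\[
\lambda_n\ge K_0\sqrt{n\log(np)},\qquad
\vartheta_n\ge\frac{3\lambda_n\sqrt s}{2n\phi_0^2},\qquad
\min_{j\in S}|\beta_j^0|\ge3\vartheta_n .
\]}

The first part is a restricted eigenvalue condition of the type introduced in \cite{BRT}.

\begin{corollary}\label{co:thr}
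Lemma~\ref{le:lasso} and Corollary~\ref{co:lasso} hold for the thresholded Lasso, with (j) in
place of (i).
\end{corollary}

\section{Conclusion}

Under (a)--(g), the ordinary residual bootstrap after mLS or Ridge makes a single first-order
error: it dilates the true law by the factor $\hat\sigma/\sigma$. This places the boundary of
consistency at $s\asymp n^{2/3}$. Calibrating the resampling weights removes the boundary for
every polynomial growth rate of $s$ below $n$ and attains the optimal rate $\sqrt{s/n}$.

Two limitations remain. Proposition~\ref{pr:lower} shows that $s=o(n)$ is necessary for any
method. We come within a factor $\log\log n$ of this limit for Gaussian errors, but for other
errors we do not treat leverages that tend to zero more slowly than every power of $n$. Also,
like \cite{LY}, we need the selected model to be stable. The results are not uniform over
coefficients near the selection boundary, where the impossibility results of \cite{LP} apply.

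\appendix

\section{Projections of Product Measures}\label{A}

For a law $H$ on $\R$ with finite variance, let $\Gamma(H)$ be the law of $U^T\xi$, where the
$\xi_i$ are i.i.d.\ from $H$. By (b), $U^T\mathbf 1=0$, so $\Gamma(H)$ and $\Omega(H)$ do not
change when $H$ is translated. Coupling the coordinates independently gives
\begin{equation}\label{eq:couple}
\sqrt\Lambda\;d(\Omega(H),\Omega(H'))\le d(\Gamma(H),\Gamma(H'))\le\sqrt s\;d(H,H').
\end{equation}
The triangle inequality in $L^2$ gives
\begin{equation}\label{eq:sd}
d(\Omega(H),\Omega(H'))\ge D_n\big|\Var(H)^{1/2}-\Var(H')^{1/2}\big|,
\end{equation}
with equality when $H'$ is a positive dilation of $H$.

We use two published results.

\smallskip
\noindent\emph{Transport bound} \cite[Theorem 8.3.1]{AGS}. Let $(\mu_t)_{t\in[0,1]}$ be a
weakly continuous family of laws with finite second moments. Suppose that a Borel vector field
$V_t$ solves the continuity equation, that is,
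$\frac{d}{dt}\int\varphi\,d\mu_t=\int V_t^T\nabla\varphi\,d\mu_t$ for all
$\varphi\in C_c^\infty$. Then
\begin{equation}\label{eq:BB}
d(\mu_0,\mu_1)\le\int_0^1\|V_t\|_{L^2(\mu_t)}\,dt .
\end{equation}

\noindent\emph{Matrix Chernoff bound} \cite[Theorem 1.1]{Tr}. Let $\Sigma$ be a sum of
independent positive semidefinite $s\times s$ matrices of norm at most $h$, and suppose that
$E\Sigma\succeq\mu I$. Then $\Sigma\succeq(\mu/2)I$ with probability at least
$1-se^{-\mu/(8h)}$.

\smallskip
A known consequence of \eqref{eq:BB} is the following; see \cite{Pe,BL}. Let $\mu$ and $\nu$
be laws on $\R$ with finite second moments, let $\Theta$ be the difference of their
distribution functions, and suppose that $\nu(dx)\ge f(x)\,dx$. Then, with $0/0=0$,
\begin{equation}\label{eq:onedim}
d^2(\mu,\nu)\le4\int\frac{\Theta(x)^2}{f(x)}\,dx .
\end{equation}
Indeed, take $\mu_t=(1-t)\nu+t\mu$ and $V_t\,d\mu_t=-\Theta\,dx$. Then
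$\|V_t\|^2_{L^2(\mu_t)}\le(1-t)^{-1}\int\Theta^2/f$.

Fix an interval $J=[x_0-r,x_0+r]$ with $r>0$.

\begin{lemma}\label{le:ibp}
Let $h\le1/2$, $\theta\in(0,1]$ and $m\ge1$, and fix $i$. Let $\xi_l$, $l\ne i$, be
independent with laws at least $\theta\Unif(J)$, and put $W_i=\sum_{l\ne i}u_l\xi_l$. On an
enlarged probability space there is an event $A$ with $P(A^c)\le ms\,e^{-\theta/(32mh)}$ such
that, for all $g\in C_c^\infty(\R^s)$ and $x\in\R$,
\[
\Big|\frac{d^m}{dx^m}E\{\I_A\,g(W_i+xu_i)\}\Big|
\le\Big(\frac{8\pi^2m\,h_i}{r^2\theta}\Big)^{m/2}\{Eg(W_i+xu_i)^2\}^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\rho(x)=r^{-1}\cos^2\{\pi(x-x_0)/(2r)\}\I_J(x)$. This is a $C^1$ density, and its score
$\varrho=-\rho'/\rho$ has mean $0$ and variance $\pi^2/r^2$. The law of each $\xi_l$ is at
least $(\theta/2)\rho(x)\,dx$. We can therefore attach labels $L_l\in\{0,\dots,m\}$ so that
the pairs $(\xi_l,L_l)$ are independent and, for each $j\ge1$, $P(L_l=j)=\theta/(2m)$ and
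$\xi_l$ has density $\rho$ given $L_l=j$.

For $j\ge1$ put $\Sigma_j=\sum_{l:L_l=j}u_lu_l^T$. Then
$E\Sigma_j=\frac{\theta}{2m}(I-u_iu_i^T)\succeq\frac\theta{4m}I$. Let $A$ be the event that
$\Sigma_j\succeq\frac\theta{8m}I$ for $j=1,\dots,m$. The matrix Chernoff bound gives the
estimate of $P(A^c)$.

Condition on labels for which $A$ occurs. For $L_l=j\ge1$ put $a_l=u_l^T\Sigma_j^{-1}u_i$. Then
\[
\sum_{l:L_l=j}a_lu_l=u_i,\qquad
\sum_{l:L_l=j}a_l^2=u_i^T\Sigma_j^{-1}u_i\le\frac{8mh_i}{\theta}.
\]
On functions of $W_i+xu_i$, the operator $d/dx$ thus equals
$\sum_{l:L_l=j}a_l\,\partial/\partial\xi_l$, for each $j$. Use the $j$th group for the $j$th
derivative and integrate by parts. The groups are disjoint, so the factor produced by one
group is not differentiated by another. Conditionally on the labels we obtain
\[
E\Big\{\frac{d^m}{dx^m}g(W_i+xu_i)\Big\}=E\Big\{g(W_i+xu_i)\prod_{j=1}^mZ_j\Big\},\qquad
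Z_j=\sum_{l:L_l=j}a_l\varrho(\xi_l).
\]
The $Z_j$ are conditionally independent, with second moments at most
$8\pi^2mh_i/(r^2\theta)$. Apply the Cauchy--Schwarz inequality and average over the labels.
\end{proof}

\begin{proposition}\label{pr:compare}
Fix $J$, $\delta\in(0,1]$ and $c,M>0$, and let $K=\lceil28/\delta\rceil$. There are constants
$C,n_0,\Delta_0>0$, depending only on these quantities, for which the following holds. Let
$n\ge n_0$, $U^T\mathbf 1=0$ and $h\le Mn^{-\delta}$. Let $F_0$ and $H$ be laws with absolute
moments of order $K+1$ at most $M$, such that $F_0(dx)\ge c\,dx$ on $J$ and
$H\ge n^{-\delta/2}\Unif(J)$. If $\Delta_j=m_j(H)-m_j(F_0)$ satisfies
$|\Delta_j|\le\Delta_0$ for $1\le j\le K$, then
\[
d(\Gamma(F_0),\Gamma(H))\le C\sqrt s\,\sum_{j=1}^K|\Delta_j|\,h^{(j-2)_+/2}+\frac Cn .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: matching the moments.} Fix a smooth probability density $\chi$ supported in the
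interior of $J$. Let $\psi=\sum_{j=1}^K\alpha_j\chi^{(j)}$, so that $\int\psi=0$. The integral
$\int x^l\chi^{(j)}(x)\,dx$ is $0$ for $l<j$ and $(-1)^jj!$ for $l=j$. The equations
$\int x^l\psi=\Delta_l$, $l=1,\dots,K$, are therefore triangular, and their solution satisfies
\begin{equation}\label{eq:alpha}
|\alpha_j|\le C\sum_{l\le j}|\Delta_l| .
\end{equation}
Choose $\Delta_0$ so small that $|\psi|\le c/2$. For $t\in[0,1]$, the measure
$F_t=F_0+t\psi\,dx$ is a law with $F_t(dx)\ge(c/2)\,dx$ on $J$. The laws $F_1$ and $H$ have
the same first $K$ moments.

\emph{Step 2: from $F_0$ to $F_1$.} Define $\zeta_{t,j}$ by
$\zeta_{t,j}\,dF_t=-\chi^{(j-1)}\,dx$. These functions are uniformly bounded. Let the $\xi_i$
be i.i.d.\ from $F_t$, and write $W=U^T\xi=W_i+\xi_iu_i$. For $\varphi\in C_c^\infty(\R^s)$,
integration by parts in $x$ gives
\[
\frac d{dt}E\varphi(W)=\sum_i\int E\varphi(W_i+xu_i)\,\psi(x)\,dx
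=\sum_{j=1}^K\alpha_j\,E\Big\{\nabla\varphi(W)^T\sum_iu_i\zeta_{t,j}(\xi_i)\Big\}.
\]
Hence \eqref{eq:BB} applies to $\mu_t=\Gamma(F_t)$ with $V_t(W)=\sum_j\alpha_jU^Ty_j$. Here
$y_j$ has entries $y_{j,i}=E\{\zeta_{t,j}(\xi_i)\mid W\}$, and we take versions that are
jointly Borel in $t$ and $W$. We claim that
\begin{equation}\label{eq:veloc}
E\|U^Ty_j\|^2\le Cs\,h^{(j-2)_+}.
\end{equation}
For $j\le2$, Jensen's inequality and $U^T\mathbf 1=0$ bound the left side by
$s\Var\{\zeta_{t,j}(\xi_1)\}\le Cs$.

For $j\ge3$, apply Lemma~\ref{le:ibp} with $m=j-1$ and $\theta=cr$. For $g\in C_c^\infty$,
\[
E\{\zeta_{t,j}(\xi_i)g(W)\}=-\int\chi^{(j-1)}(x)\,Eg(W_i+xu_i)\,dx .
\]
Split the last expectation according to $A$ and $A^c$. On $A$, move the $j-1$ derivatives off
$\chi$ and use the lemma. On $A^c$, use the Cauchy--Schwarz inequality. The absolute value of
the display is then at most
\[
C\{h_i^{(j-1)/2}+P(A^c)^{1/2}\}\int_J\{Eg(W_i+xu_i)^2\}^{1/2}dx
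\le C\{h_i^{(j-1)/2}+P(A^c)^{1/2}\}\{Eg(W)^2\}^{1/2},
\]
where we used $F_t(dx)\ge(c/2)\,dx$ on $J$. Since $C_c^\infty$ is dense in $L^2(\mu_t)$, we get
$Ey_{j,i}^2\le C\{h_i^{j-1}+P(A^c)\}$. Now $\|U^Ty_j\|\le\|y_j\|$ and
$\sum_ih_i^{j-1}\le sh^{j-2}$. Moreover $P(A^c)$ decays faster than every power of $n$, while
$h\ge1/n$. This proves \eqref{eq:veloc}. By \eqref{eq:BB}, \eqref{eq:alpha} and $h\le1$,
\[
d(\Gamma(F_0),\Gamma(F_1))\le C\sqrt s\sum_{j=1}^K|\Delta_j|\,h^{(j-2)_+/2}.
\]

\emph{Step 3: from $F_1$ to $H$.} For large $n$ both laws are at least $\theta\Unif(J)$ with
$\theta=n^{-\delta/2}$. Let $g\in C_c^\infty$ with $|g|\le1$, and replace the law $F_1$ by $H$
one coordinate at a time. Up to sign, the $i$th replacement changes $Eg(U^T\xi)$ by
$\int Eg(W_i+xu_i)\,(F_1-H)(dx)$, where each summand of $W_i$ involves a variable with law
$F_1$ or $H$. Apply Lemma~\ref{le:ibp} with $m=K+1$. The event $A^c$ contributes at most
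$2P(A^c)$, which decays faster than every power of $n$. The function
$x\mapsto E\{\I_Ag(W_i+xu_i)\}$ has $(K+1)$st derivative at most
$Cn^{-\delta(K+1)/4}\le Cn^{-7}$. Its Taylor polynomial of degree $K$ has integral zero
against $F_1-H$. Each replacement therefore costs at most $Cn^{-7}$, and the signed measure
$\omega=\Gamma(F_1)-\Gamma(H)$ has total variation at most $Cn^{-6}$.

Use a coupling that leaves the common part of the two laws in place. Since
$E\|U^T\xi\|^4\le E\|\xi\|^4\le Cn^2$ under either law,
\[
d^2(\Gamma(F_1),\Gamma(H))\le2\int\|y\|^2\,d|\omega|(y)\le C(n^{-6}\cdot n^2)^{1/2}=Cn^{-2}.
\qedhere
\]
\end{proof}

\section{Technical Details}\label{B}

Let $Q=(q_{il})=I-UU^T-\mathbf 1\mathbf 1^T/n$ and $e=Q\epsilon$. By (b), $Q$ is a projection,
and
\begin{equation}\label{eq:Q}
1-q_{ii}=h_i+\frac1n,\qquad\sum_i(1-q_{ii})=s+1,\qquad
\sum_{l\ne i}q_{il}^2=q_{ii}(1-q_{ii}).
\end{equation}
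On $\{\hat S=S\}$ we have $\hat Q=Q$ and $\hat e=e$. From now on $\bar m_j$, $c_\pi$,
$\hat\kappa_j$, $\hat m_j$ and $w_i$ are computed from $Q$ and $e$. We write $\hat F^o$ for
the resampling law obtained in this way. For the ordinary bootstrap it is the empirical law of
$e$. We also use the Marcinkiewicz--Zygmund inequality in the form
$E|\sum_la_l\epsilon_l|^{2m}\le C_m\|a\|^{2m}$.

\subsection{The residuals}

\begin{lemma}\label{le:mom}
Assume (a)--(c), and let $\kappa_j$ be the cumulants of $F$. For fixed $j\ge2$ and
$\pi\in\Pi_j$,
\[
E\bar m_j=\sum_{\pi'\in\Pi_j}c_{\pi'}\prod_{B\in\pi'}\kappa_{|B|},\qquad
c_\pi=1+O(s/n),\qquad\Var(\bar m_j)=O(1/n).
\]
In particular $\bar m_j=m_j(F)+O_p(s/n+n^{-1/2})$.
\end{lemma}

\begin{proof}
The joint cumulant of $a$ copies of $e_i$ and $b$ copies of $e_l$ is
$\kappa_{a+b}\sum_tq_{it}^aq_{lt}^b$. Since $\kappa_1=0$, the moment--cumulant formula gives
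the expression for $E\bar m_j$. For $b\ge2$, \eqref{eq:Q} gives $|\sum_tq_{it}^b|\le1$ and
$|\sum_tq_{it}^b-1|\le(b+1)(1-q_{ii})$. Averaging over $i$ proves the estimate of $c_\pi$.

By the same formula, $\operatorname{Cov}(e_i^j,e_l^j)$ is a sum over the partitions of
$\{1,\dots,2j\}$ that have no singleton and at least one block meeting both halves. Fix such a
partition. Apart from the constants $\kappa_{|B|}$, a block inside one half contributes a
factor of absolute value at most $1$ that depends only on $i$ or only on $l$. A block meeting
both halves contributes $(Q^{\circ a}Q^{\circ b})_{il}$ with $a,b\ge1$, where $\circ$ denotes
the entrywise product. Schur's inequality $\|A\circ B\|\le\|A\|\,\|B\|$ shows that the
entrywise product of these matrices has operator norm at most $1$. The sum over $i$ and $l$ is
thus at most $Cn$ for each partition.
\end{proof}

\begin{lemma}\label{le:weights}
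Assume (a)--(c), (f) and (g). With probability tending to one, \eqref{eq:cum} and
\eqref{eq:weights} have unique solutions and all weights lie in $[1/(2n),2/n]$. For the
calibrated law, $m_j(\hat F^o)-m_j(F)$ is $O_p(n^{-1/2})$ for $j\le k$, and it is
$O_p(s/n+n^{-1/2})$ for every fixed $j$.
\end{lemma}

\begin{proof}
The coefficient of $\hat\kappa_j$ in the $j$th equation of \eqref{eq:cum} tends to $1$. By
Lemma~\ref{le:mom}, the true cumulants satisfy that equation up to $O_p(n^{-1/2})$. Induction
gives $\hat\kappa_j-\kappa_j=O_p(n^{-1/2})$, and hence $\hat m_j-m_j(F)=O_p(n^{-1/2})$ for
$j\le k$.

The coefficients of $\gamma$ solve $\sum_{l=0}^k\bar m_{j+l}\gamma_l=\hat m_j-\bar m_j$,
$j=0,\dots,k$. The matrix of this system converges in probability to $(m_{j+l}(F))$, which is
positive definite because $F$ has infinite support. So $\gamma_l=O_p(s/n+n^{-1/2})$, and
$s/n\le h=O(n^{-\delta})$. All moments of the $e_i$ are uniformly bounded, so
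$\max_i|e_i|=O_p(n^\varepsilon)$ for every $\varepsilon>0$. Therefore
$\max_i|\gamma(e_i)|\to_p0$. Finally $m_j(\hat F^o)=\bar m_j+\sum_l\gamma_l\bar m_{j+l}$, which
gives the last claim.
\end{proof}

Under (f), choose $x_0$ and $r$ so that $F(dx)\ge c_0\,dx$ on $J'=[x_0-4r,x_0+4r]$. As before,
$J=[x_0-r,x_0+r]$.

\begin{lemma}\label{le:unif}
Assume (a)--(c), (f) and (g). On an enlarged probability space there are a random law $\nu$ on
$J$ and a random variable $N\to_p2rc_0$ such that the empirical law of $e$ is at least $N\nu$,
and $d(\nu,\Unif(J))=O_p(n^{-1/2})$.
\end{lemma}

\begin{proof}
Attach variables $b_i\in\{0,1\}$ so that the pairs $(b_i,\epsilon_i)$ are i.i.d.\ and
$P(b_i=1,\epsilon_i\in dy)=c_0\I_{J'}(y)\,dy$. For $x\in J$, let $J_x=[x_0-r,x]$, let $\ell$
be its length, and put
\[
N(x)=\frac1n\sum_{i=1}^nb_iq_{ii}\I\{e_i\in J_x\}.
\]
We bound the first moment of $N(x)$ from below and the second moment from above.

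Write $e_i=q_{ii}\epsilon_i+R_i$. By \eqref{eq:Q} and (g), $E|R_i|^{2m}\le C_mn^{-\delta m}$.
Thus $P(|R_i|>r)=O(1/n)$ uniformly in $i$. If $|R_i|\le r$ and $n$ is large, then
$(J-R_i)/q_{ii}\subset J'$. In that case the conditional mean of the $i$th summand, given the
other pairs, is exactly $c_0\ell$. Hence $EN(x)\ge c_0\ell-C/n$.

Let $i\ne l$, and condition on all the other pairs. Then $(e_i,e_l)$ is an affine function of
$(\epsilon_i,\epsilon_l)$ with determinant $q_{ii}q_{ll}-q_{il}^2$, which is at least $1/2$
for large $n$. The product of the $i$th and $l$th summands thus has mean at most
\[
c_0^2\ell^2\,\frac{q_{ii}q_{ll}}{q_{ii}q_{ll}-q_{il}^2}\le c_0^2\ell^2(1+2q_{il}^2).
\]
By \eqref{eq:Q}, $\sum_{i\ne l}q_{il}^2\le s+1\le n$. Hence $EN(x)^2\le c_0^2\ell^2+C/n$.
Combining the two bounds gives
\[
\sup_{x\in J}E\{N(x)-c_0\ell\}^2\le C/n .
\]

Let $N=N(x_0+r)$, and let $\nu$ have distribution function $N(x)/N$ on $J$. (If $N=0$, take
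$\nu=\Unif(J)$.) Since $b_iq_{ii}\le1$, the empirical law of $e$ is at least $N\nu$. The last
display gives $N=2rc_0+O_p(n^{-1/2})$ and $\int_J\{N(x)/N-\ell/(2r)\}^2dx=O_p(1/n)$. Now apply
\eqref{eq:onedim}.
\end{proof}

\subsection{Reduction to least squares on $S$}

\begin{lemma}\label{le:reduce}
Assume (a)--(e). For each of the three resampling schemes,
\[
d(G_n,\Omega(F))=O(1/n),\qquad d(G_n^*,\Omega(\hat F^o))=O_p(1/n),\qquad
d(\hat F,\hat F^o)=O_p(n^{-3/2}).
\]
\end{lemma}

\begin{proof}
Let $y=Xb+\xi$, where $b$ is supported on $S$, $\|Xb\|\le Mn$, and the $\xi_i$ are i.i.d.\
with fourth moment at most $M$. Constants in this proof may depend on $M$. Let
$T=\sqrt n\{\tilde\beta(y)-b\}$, and let $T^o$ be the same quantity for the least squares
estimator $\beta^{LS}(y)$ on $S$.

Suppose first that $\hat S(y)=S$. For large $n$, mLS equals $\beta^{LS}$ by (c). For Ridge,
the singular value decomposition of $X_S$ gives
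\begin{equation}\label{eq:ridge}
\|\tilde\beta-\beta^{LS}\|\le\frac{\mu_n\|y\|}{(n\Lambda)^{3/2}},\qquad
\|X(\tilde\beta-\beta^{LS})\|\le\frac{\mu_n\|y\|}{n\Lambda}.
\end{equation}
In both cases $\|T-T^o\|\le Cn^{-2}\|y\|$, and $E\|y\|^4\le Cn^4$.

Whatever set is selected,
$\|\tilde\beta(y)\|\le\max\{(\tau_n\sqrt n)^{-1},(2\sqrt{\mu_n})^{-1}\}\|y\|\le C\sqrt n\|y\|$.
Also $\|b\|\le C\sqrt n$ by (c). So $E\|T-T^o\|^4\le Cn^8$, and the Cauchy--Schwarz inequality
yields
\begin{equation}\label{eq:red}
E\|T-T^o\|^2\le Cn^{-2}+Cn^4P\{\hat S(y)\ne S\}^{1/2}.
\end{equation}
Taking $b=\beta^0$ and $\xi=\epsilon$ proves the first claim.

Now work on $\{\hat S=S\}$. Then $\hat F=\hat F^o$, except for the ordinary bootstrap after
Ridge. In that case, by \eqref{eq:ridge}, the centered residual vector is within $O_p(1/n)$ of
$e$ in Euclidean norm. This proves the third claim. It also shows that, with probability
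tending to one, each scheme has the following property:
\begin{equation}\label{eq:dom}
\begin{gathered}
\hat F\text{ is the centered version of a law }\textstyle\sum_iw_i'\delta_{x_i},\\
\text{where }w_i'\le2/n\text{ and }|x_i|\le\sqrt2|e_i|+1 .
\end{gathered}
\end{equation}
In particular $m_4(\hat F)=O_p(1)$. Moreover $\|X\tilde\beta\|\le\|Y\|=O_p(n)$. Apply
\eqref{eq:red} conditionally, with $b=\tilde\beta$ and $\xi=\epsilon^*$, to get
$d(G_n^*,\Omega(\hat F))=O_p(1/n)$. The second claim now follows from the third and
\eqref{eq:couple}.
\end{proof}

\subsection{Proofs of the results in Section 2}

\begin{proof}[Proof of Theorems~\ref{th:exact} and \ref{th:calib}]
By Lemma~\ref{le:reduce}, we may take $\hat\sigma^2$ to be the variance of $\hat F^o$. Put
$a=\hat\sigma/\sigma$, let $F_a$ be the law of $a$ times a variable with law $F$, and let
$\Delta_j=m_j(\hat F^o)-m_j(F)$. By Lemmas~\ref{le:mom} and \ref{le:weights},
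$\Delta_j\to_p0$ for every $j$, and hence $a\to_p1$.

Let $\theta=n^{-\delta/2}$. All weights of $\hat F^o$ are at least $1/(2n)$, so
Lemma~\ref{le:unif} gives $\hat F^o\ge N\nu/2\ge\theta\nu$ with probability tending to one. On
this event define the law
\[
H=\hat F^o-\theta\nu+\theta\Unif(J).
\]
Moving only the replaced mass gives $d(H,\hat F^o)=O_p(\sqrt{\theta/n})$. Since $J$ is
bounded, $m_j(H)-m_j(\hat F^o)=O_p(\theta/\sqrt n)$. The laws $\hat F^o$ and $F_a$ have the
same mean and variance. Therefore
\[
|m_j(H)-m_j(F_a)|=
\begin{cases}
O_p(\theta/\sqrt n),&j=1,2,\\
O_p(\theta/\sqrt n+|\Delta_2|+|\Delta_j|),&j\ge3 .
\end{cases}
\]
With probability tending to one, $F_a(dx)\ge(c_0/2)\,dx$ on $J$, and the absolute moments of
order $K+1$ of $F_a$ and $H$ are below a fixed constant. Apply Proposition~\ref{pr:compare} to
$F_a$ and $H$. Together with \eqref{eq:couple} and Lemma~\ref{le:reduce}, it gives
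\begin{equation}\label{eq:dilate}
d(G_n^*,\Omega(F_a))=O_p(\sqrt s\,r_n),\qquad
r_n=n^{-1/2-\delta/4}+\sqrt h\,|\Delta_2|+\sum_{j=3}^Kh^{(j-2)/2}|\Delta_j| .
\end{equation}
By the equality case of \eqref{eq:sd},
$d(\Omega(F),\Omega(F_a))=D_n|\hat\sigma-\sigma|$. Hence
\begin{equation}\label{eq:master}
d(G_n,G_n^*)=D_n|\hat\sigma-\sigma|+O_p(\sqrt s\,r_n).
\end{equation}

The quadratic form $\epsilon^T(I-Q)\epsilon$ has mean $\sigma^2(s+1)$ and variance
$O(s)=o(n)$. The central limit theorem for $\|\epsilon\|^2$ therefore gives
\begin{equation}\label{eq:clt}
Z_n:=\sqrt n\Big(\frac{\|e\|^2}{n}-\sigma^2+\frac{\sigma^2s}n\Big)\to_dN(0,v_F).
\end{equation}

For the ordinary bootstrap, $\hat\sigma^2=\|e\|^2/n$. Lemma~\ref{le:mom} gives
$r_n=O_p(n^{-1/2-\delta/4}+\sqrt h\,s/n)=o_p(s/n+n^{-1/2})$. Furthermore
\[
\frac{\hat\sigma^2-\sigma^2}{s/n+n^{-1/2}}=\frac{Z_n-\sigma^2s/\sqrt n}{1+s/\sqrt n}.
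\]
Along any subsequence on which $s/\sqrt n$ converges in $[0,\infty]$, the right side converges
in law to a finite variable with no atom at $0$. So
$|\hat\sigma-\sigma|\asymp_ps/n+n^{-1/2}$. Since $D_n^2$ has order $s$, \eqref{eq:master}
proves Theorem~\ref{th:exact}.

For the calibrated bootstrap, Lemma~\ref{le:weights} gives
$r_n=O_p(n^{-1/2-\delta/4}+h^{(k-1)/2}s/n)$, which proves \eqref{eq:calib}. With probability
tending to one, $\hat\sigma^2=\|e\|^2/(n-s-1)$, so \eqref{eq:clt} gives
$\sqrt n(\hat\sigma^2-\sigma^2)\to_dN(0,v_F)$. If $k\ge1/\delta$, then
$h^{(k-1)/2}s/n\le h^{(k+1)/2}=o(n^{-1/2})$. The remaining claims of Theorem~\ref{th:calib}
follow from the delta method.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lower}]
Let $a=1+1/(2\sqrt n)$. The Kullback--Leibler divergence of the second law of $Y$ from the
first is $\frac n2(a^2-1-2\log a)\le n(a-1)^2=1/4$. By Pinsker's inequality, the two laws
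assign probabilities differing by at most $1/2$ to any event. By \eqref{eq:sd}, the two
targets are at distance at least $(\sigma/2)\sqrt{s/n}$. So the two events
$\{d(\hat G,\Omega(H))<(\sigma/4)\sqrt{s/n}\}$ are disjoint, and the two probabilities in the
statement sum to at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
By Lemma~\ref{le:reduce}, it is enough to study $d(\Omega(F),\Omega(\hat F^o))$.

\emph{Sufficiency.} Let $F_n$ be the empirical law of the errors. Then
$Ed^2(\hat F^o,F_n)\le E\|e-\epsilon\|^2/n=\sigma^2(s+1)/n$. For a law on $\R$ with a finite
moment of order greater than $4$, $Ed^2(F_n,F)=O(n^{-1/2})$ \cite[Theorem 1]{FG}. By
\eqref{eq:couple}, the squared distance is $O_p(s^2/n+s/\sqrt n)$.

\emph{Necessity.} Suppose that $s^3/n^2\ge c$ along a subsequence. By Lemma~\ref{le:mom},
$\sigma^2-\bar m_2=\sigma^2(s+1)/n+O_p(n^{-1/2})$, which exceeds $\sigma^2s/(2n)$ with
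probability tending to one. Then \eqref{eq:sd} bounds the distance below by
$\sigma s^{3/2}/(4n)$.

\emph{The examples.} Take disjoint blocks $B_1,\dots,B_s\subset\{1,\dots,n\}$ of even size
$m$. Give half of each block the sign $\varsigma_i=1$ and the other half the sign
$\varsigma_i=-1$. Let $U_{ij}=\varsigma_im^{-1/2}\I\{i\in B_j\}$ and $X_S=\sqrt nU$. Then
$C_{11}=I$ and $h=1/m$. With $\bar\epsilon$ the mean of the errors,
\[
e_i=\epsilon_i-\varsigma_i\eta_j-\bar\epsilon\quad(i\in B_j),\qquad
\eta_j=\frac1m\sum_{l\in B_j}\varsigma_l\epsilon_l .
\]

(1) Let $m=n/s$. The characteristic function of $\hat F^o$ at $\pi$ has modulus
$\Xi=|s^{-1}\sum_j\cos(\pi\eta_j)|$, because $\exp(\mathrm i\pi\epsilon_i)=-1$. The variables
$m\{1-\cos(\pi\eta_j)\}$ are i.i.d.\ with bounded variance, and their mean is
$m\{1-\cos^m(\pi/m)\}\to\pi^2/2$. Hence $\Xi^m\to_pe^{-\pi^2/2}<1/2$.

Every coordinate of $\sqrt m\,U^T\epsilon$ is an even integer. Let $Z$ be a coordinate of
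$\sqrt m\,U^T\xi$ with the $\xi_i$ drawn from $\hat F^o$. Given the data,
$E\cos(\pi Z)\le\Xi^m$. Also
$1-\cos(\pi Z)\le(\pi^2/2)\operatorname{dist}(Z,2\mathbb Z)^2$. So when $\Xi^m\le1/2$, every
coupling costs at least $1/(\pi^2m)$ in each coordinate. The squared distance is then at least
$s^2/(\pi^2n)$.

(2) Let $m=4$. For a block $\{1,2,3,4\}$ with signs $(1,1,-1,-1)$ we have
$e_1+\bar\epsilon=(3\epsilon_1-\epsilon_2+\epsilon_3+\epsilon_4)/4$, and this exceeds $1.45$
with positive probability. The blocks are independent and $\bar\epsilon\to_p0$. So, with
probability tending to one, $\hat F^o$ gives mass at least $cs/n$ to $(1.4,\infty)$. Since
$d(\hat F^o,F)\to_p0$, it also gives mass at least $c$ to each of $(0.9,\infty)$ and
$(-\infty,-0.9)$. Under $\Gamma(\hat F^o)$, each coordinate therefore exceeds
$(1.4+3\times0.9)/2=2.05$ with probability at least $cs/n$. Under $\Gamma(F)$, every
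coordinate is at most $2$. Summing over the $s$ coordinates proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
Necessity in (1) is part of Theorem~\ref{th:general}. By Lemma~\ref{le:reduce} and
\eqref{eq:couple}, it remains to bound $d(\hat F^o,F)$. We may take $\sigma=1$.

Let $H$ be the empirical law of finitely many centered Gaussian variables with variances at
most $1$, and write $H(x)$ for its distribution function. Put $L=\sqrt{2\log n}$. Clipping to
$[-L,L]$ moves $H$, and also $F$, by an expected squared distance of at most
\[
E(|\epsilon_1|-L)_+^2\le\int_0^\infty2u\,e^{-(L+u)^2/2}\,du\le\frac2n .
\]
Applying \eqref{eq:onedim} to the clipped laws gives
\begin{equation}\label{eq:clip}
Ed^2(H,F)\le\frac Cn+C\int_{-L}^L\frac{\{EH(x)-\Phi(x)\}^2+\Var H(x)}{\phi(x)}\,dx .
\end{equation}

Let $B=\{i:q_{ii}<1/2\}$, so that $|B|\le2(s+1)$ by \eqref{eq:Q}. The standard normal
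variables $e_i/\sqrt{q_{ii}}$, $i\notin B$, have a correlation matrix $R$ with $\|R\|\le2$.
Entrywise multiplication by a correlation matrix does not increase the operator norm, so
$\|R^{\circ j}\|\le2$ for all $j\ge1$. Expanding in Hermite polynomials gives, for bounded
functions $g_i$,
\begin{equation}\label{eq:herm}
\Var\sum_{i\notin B}g_i(e_i)\le2\sum_{i\notin B}\Var g_i(e_i).
\end{equation}
We also note that $\int_{-L}^L\bar\Phi(|x|)/\phi(x)\,dx\le C\log L\le C\log\log n$.

(1) Take $H=\hat F^o$. For every $i$,
\[
|P(e_i\le x)-\Phi(x)|\le C(1-q_{ii})(1+|x|)\phi(x).
\]
For $i\notin B$ this follows from the mean value theorem. For $i\in B$ the left side is at
most $\bar\Phi(|x|)\le2\phi(x)$. Averaging over $i$ shows that the squared bias contributes
$O(s^2/n^2)$ to \eqref{eq:clip}. Next, $\Var\I\{e_i\le x\}$ is at most $\bar\Phi(|x|)$ for all
$i$, and at most $\bar\Phi(\sqrt2|x|)\le e^{-x^2}$ for $i\in B$. By \eqref{eq:herm},
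\[
\Var H(x)\le\frac4n\bar\Phi(|x|)+\frac{2|B|^2}{n^2}e^{-x^2}.
\]
Hence $Ed^2(\hat F^o,F)\le C(s^2/n^2+\log\log n/n)$.

(2) Take $H$ to be the empirical law of $e_i/\sqrt{q_{ii}}$, $i\notin B$. There are at least
$n/2$ such indices, and $\Omega(H)=\Omega(\hat F^o)$. Now $EH(x)=\Phi(x)$, and
$\Var H(x)\le4\bar\Phi(|x|)/n$ by \eqref{eq:herm}. Hence $Ed^2(H,F)\le C\log\log n/n$.
\end{proof}

\section{Model Selection in the Original and the Bootstrap Sample}\label{C}

We first show that the bootstrap errors are sub-Gaussian with a nonrandom constant, whatever
the leverages. By (h) and $\sum_lq_{il}^2\le1$, there is $\kappa$, depending only on $F$, such
that $E\exp(e_i^2/\kappa^2)\le2$ for all $i$ and $n$. Write
\[
\frac1n\sum_i\exp\Big(\frac{e_i^2}{2\kappa^2}\Big)
=\sum_{j\ge0}\frac{\bar m_{2j}}{j!\,(2\kappa^2)^j}.
\]
Fix $j_0$. The terms with $j\le j_0$ have total mean at most $2$, and their sum has variance
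$O(1/n)$ by Lemma~\ref{le:mom}. The other terms have total mean at most $2^{-j_0}$. So the
probability that the left side exceeds $4$ is at most $2^{-j_0}+o(1)$. As $j_0$ is arbitrary,
this probability tends to zero.

The proof of \eqref{eq:dom} used assumption (e) only through $P(\hat S=S)\to1$. Once that is
known, there is thus a constant $\kappa_1$, depending only on $F$, such that
\begin{equation}\label{eq:subg}
\int e^{tx}\,\hat F(dx)\le e^{\kappa_1^2t^2/2}\quad\text{for all }t\in\R
\end{equation}
with probability tending to one. We choose $\kappa_1$ so that $F$ satisfies \eqref{eq:subg}
as well.

\begin{proof}[Proof of Lemma~\ref{le:lasso}]
We use the primal--dual argument of \cite{ZY,Wa}. Put $\varepsilon_n=K_0\sqrt{\log n/n}$. Let
$y=Xb+\xi$, where $b$ is supported on $S$ with $\|b-\beta^0\|_\infty\le\varepsilon_n/2$, and
the $\xi_i$ are i.i.d.\ from a law satisfying \eqref{eq:subg}. The rows of
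$(X_S^TX_S)^{-1}X_S^T$ have norm at most $(n\Lambda)^{-1/2}$, and
$\|(I-UU^T)X_j\|\le\sqrt n$. Hence the inequalities
\begin{equation}\label{eq:events}
\|(X_S^TX_S)^{-1}X_S^T\xi\|_\infty\le\frac{\varepsilon_n}4,\qquad
\max_{j\notin S}|X_j^T(I-UU^T)\xi|<\frac{\eta\lambda_n}2
\end{equation}
hold outside an event of probability at most
$2s\,n^{-K_0^2\Lambda/(32\kappa_1^2)}+2p\,(np)^{-K_0^2/(8\kappa_1^2)}$. For large $K_0$ this
is at most $4n^{-12}$.

On \eqref{eq:events}, define $\check\beta_{S^c}=0$ and
\[
\check\beta_S=b_S+(X_S^TX_S)^{-1}X_S^T\xi-\frac{\lambda_n}{2n}C_{11}^{-1}z .
\]
By (i), $\check\beta_S$ has signs $z$. Moreover $X_S^T(y-X\check\beta)=\lambda_nz/2$, and for
$j\notin S$,
\[
|X_j^T(y-X\check\beta)|
=\Big|X_j^T(I-UU^T)\xi+\frac{\lambda_n}2(C_{21}C_{11}^{-1}z)_j\Big|<\frac{\lambda_n}2 .
\]
So $\check\beta$ is a Lasso solution. All solutions have the same fitted values, so the strict
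inequality forces each of them to vanish outside $S$. Since $X_S$ has full column rank,
$\check\beta$ is the only solution, and the selected set is $S$.

Taking $b=\beta^0$ and $\xi=\epsilon$ proves the first half of (e). By \eqref{eq:events} and
\eqref{eq:ridge}, with probability tending to one, $\tilde\beta$ is supported on $S$ and
$\|\tilde\beta-\beta^0\|_\infty\le\varepsilon_n/2$. In view of \eqref{eq:subg}, taking
$b=\tilde\beta$ and $\xi=\epsilon^*$ proves the second half.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:thr}]
Take $b$ and $\xi$ as in the preceding proof. For large $K_0$, with probability at least
$1-4n^{-12}$, the first inequality in \eqref{eq:events} holds and
$\|X^T\xi\|_\infty\le\lambda_n/4$. Let $v$ be the difference between a Lasso solution for $y$
and $b$. As in \cite{BRT}, comparing the two values of the objective gives
\[
\|Xv\|^2\le2\xi^TXv+\lambda_n(\|v_S\|_1-\|v_{S^c}\|_1)
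\le\frac{3\lambda_n}2\|v_S\|_1-\frac{\lambda_n}2\|v_{S^c}\|_1 .
\]
By (j), $\|v\|\le3\lambda_n\sqrt s/(2n\phi_0^2)\le\vartheta_n$. Assumption (b) forces
$\phi_0\le1$, so $\vartheta_n\ge\varepsilon_n$ and $\min_{j\in S}|b_j|>2\vartheta_n$.
Thresholding at $\vartheta_n$ therefore selects exactly $S$. Apply this first with
$(b,\xi)=(\beta^0,\epsilon)$ and then with $(b,\xi)=(\tilde\beta,\epsilon^*)$, as before. This
proves (e), and the theorems of Section 2 apply.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGS} Ambrosio, L., Gigli, N. and Savar\'e, G. (2008). \emph{Gradient Flows in Metric
Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser.
\bibitem{An} Anscombe, F. J. (1961). Examination of residuals. \emph{Proc. Fourth Berkeley
Symp.} 1, 1--36.
\bibitem{BaC} Bally, V. and Caramellino, L. (2016). Asymptotic development for the CLT in
total variation distance. \emph{Bernoulli} 22. arXiv:1407.0896.
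\bibitem{BaCP} Bally, V., Caramellino, L. and Poly, G. (2018). Convergence in distribution
norms in the CLT for non identical distributed random variables. \emph{Electron. J. Probab.}
23. arXiv:1606.01629.
\bibitem{BC} Belloni, A. and Chernozhukov, V. (2013). Least squares after model selection in
high-dimensional sparse models. \emph{Bernoulli} 19, 521--547.
\bibitem{BF} Bickel, P. J. and Freedman, D. A. (1983). Bootstrapping regression models with
many parameters. In \emph{A Festschrift for Erich L. Lehmann}, 28--48. Wadsworth.
\bibitem{BRT} Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of
Lasso and Dantzig selector. \emph{Ann. Statist.} 37, 1705--1732.
\bibitem{BL} Bobkov, S. and Ledoux, M. (2019). One-dimensional empirical measures, order
statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.} 261, no.~1259.
\bibitem{CMU} Cattaneo, M. D., Masini, R. P. and Underwood, W. G. (2026). Higher-order
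Yurinskii coupling. arXiv:2611.41795.
\bibitem{CL} Chatterjee, A. and Lahiri, S. N. (2013). Rates of convergence of the adaptive
LASSO estimators to the oracle distribution and higher order refinements by the bootstrap.
\emph{Ann. Statist.} 41, 1232--1259.
\bibitem{CD} Choudhury, M. and Das, D. (2026). High dimensional Gaussian and bootstrap
approximations in generalized linear models. arXiv:2601.09925.
\bibitem{DH} Davison, A. C. and Hinkley, D. V. (1997). \emph{Bootstrap Methods and their
Application}. Cambridge University Press.
\bibitem{DS} Deville, J.-C. and S\"arndal, C.-E. (1992). Calibration estimators in survey
sampling. \emph{J. Amer. Statist. Assoc.} 87, 376--382.
\bibitem{EP} El Karoui, N. and Purdom, E. (2018). Can we trust the bootstrap in
high-dimensions? The case of linear models. \emph{J. Mach. Learn. Res.} 19. arXiv:1608.00696.
\bibitem{FG} Fournier, N. and Guillin, A. (2015). On the rate of convergence in Wasserstein
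distance of the empirical measure. \emph{Probab. Theory Related Fields} 162, 707--738.
\bibitem{Fr} Freedman, D. A. (1981). Bootstrapping regression models. \emph{Ann. Statist.} 9,
1218--1228.
\bibitem{HP} Hall, P. and Presnell, B. (1999). Intentionally biased bootstrap methods.
\emph{J. R. Stat. Soc. Ser. B} 61, 143--158.
\bibitem{LP} Leeb, H. and P\"otscher, B. M. (2005). Model selection and inference: facts and
fiction. \emph{Econometric Theory} 21, 21--59.
\bibitem{LM} Liang, C. and Ma, W. (2026). Diffusion bootstrap for high-dimensional linear
models. arXiv:2607.24324.
\bibitem{LXL} Liu, H., Xu, X. and Li, J. J. (2020). A bootstrap Lasso + partial ridge method
to construct confidence intervals for parameters in high-dimensional sparse linear models.
\emph{Statist. Sinica} 30. arXiv:1706.02150.
\bibitem{LY} Liu, H. and Yu, B. (2013). Asymptotic properties of Lasso+mLS and Lasso+Ridge in
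sparse high-dimensional linear regression. \emph{Electron. J. Stat.} 7, 3124--3169.
arXiv:1306.5505.
\bibitem{Lo} Lopes, M. E. (2014). A residual bootstrap for high-dimensional regression with
near low-rank designs. \emph{Adv. Neural Inf. Process. Syst.} 27.
\bibitem{Ma} Mammen, E. (1996). Empirical process of residuals for high-dimensional linear
models. \emph{Ann. Statist.} 24, 307--335.
\bibitem{MY} Meinshausen, N. and Yu, B. (2009). Lasso-type recovery of sparse representations
for high-dimensional data. \emph{Ann. Statist.} 37, 246--270.
\bibitem{Pe} Peyre, R. (2018). Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and
localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.} 24, 1489--1501.
\bibitem{Po} Portnoy, S. (1986). Asymptotic behavior of the empiric distribution of
M-estimated residuals from a regression model with many parameters. \emph{Ann. Statist.} 14,
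1152--1170.
\bibitem{Tib} Tibshirani, R. (1996). Regression shrinkage and selection via the lasso.
\emph{J. R. Stat. Soc. Ser. B} 58, 267--288.
\bibitem{Tr} Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.} 12, 389--434.
\bibitem{Wa} Wainwright, M. J. (2009). Sharp thresholds for high-dimensional and noisy
sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Trans.
Inform. Theory} 55, 2183--2202.
\bibitem{ZY} Zhao, P. and Yu, B. (2006). On model selection consistency of Lasso.
\emph{J. Mach. Learn. Res.} 7, 2541--2563.
\bibitem{ZWS} Zhao, S., Witten, D. and Shojaie, A. (2021). In defense of the indefensible: a
very na\"ive approach to high-dimensional inference. \emph{Statist. Sci.} 36.
arXiv:1705.05543.
\bibitem{Zh} Zhilova, M. (2020). Nonclassical Berry--Esseen inequalities and accuracy of the
bootstrap. \emph{Ann. Statist.} 48, 1922--1939.
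\end{thebibliography}

\end{document}
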